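# $f(R)$ Gravitation: Which Singularities Can A Conformal Transformation Remove?

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, without assuming any symmetry, when a curvature singularity of the Jordan frame (JF) can be absent from the Einstein frame (EF) of the same vacuum solution. Let $f$ be built, at large $R$, from powers, exponentials and logarithms. We look for spatially closed solutions in which every JF observer reaches $R=\infty$ in finite time, while the EF is future geodesically complete and its curvature tends to zero. We prove that they exist if and only if
$$\frac{f(R)}{R^2}\to\infty\qquad\text{and}\qquad\int^\infty\frac{\ln f(R)}{R^{3/2}}\,dR<\infty .$$
They then arise from an open set of initial data on every closed orientable 3-manifold. The model $R+\alpha R^n$ qualifies exactly when $n>2$, and $R+ae^{bR}$ never does. We also show that a static central singularity cannot be removed, and that a conformal field starting far below its potential barrier can still produce a singularity.

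## Notations and Conventions

1. Units and signature: $c=8\pi G=1$ and $(-,+,+,+)$.
2. Solutions are smooth, are in vacuum, and have $f'(R)>0$.
3. The EF metric, its curvature and its proper time carry a tilde.
4. Conformal factor and conformal field: $\phi=f'(R)$ and $\chi=\sqrt{3/2}\,\ln\phi$. The field $\tilde\phi$ of [1] is $-\chi$.
5. A prime is $d/dR$ and a dot is $d/d\tau$. The subscripts $\chi$, $s$, $r$ and $\tilde t$ denote derivatives.
6. The indices $i,j,l,m$ refer to an orthonormal spatial frame. Repeated indices are summed.
7. $C$ and $c$ are positive constants that may change from line to line. $A\asymp B$ means $cB\le A\le CB$.

## 1 Introduction

An $f(R)$ theory can be written in terms of the JF metric $g$ or the EF metric $\tilde g=f'(R)\,g$ [2]. If $f'$ diverges together with $R$, the two metrics need not agree on whether spacetime is singular.

Ferreira [1] examined this possibility with the static profiles $g_{rr}=1+r^{-\beta}$ and $R=r^{-m}$. He reported that $\tilde R\to0$ at the centre for $f=R+ae^{bR}$ and, in a range of parameters with $n>2$, for $f=R+\alpha R^n$. The profiles were prescribed rather than obtained from the field equations. He also conjectured that a JF singularity forms when the conformal field has enough energy to cross the barrier of its potential, and is prevented otherwise.

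For actual solutions, the effect is known in homogeneous cosmology. The Big Rip of $R^n$ gravity is mapped to infinite EF time [3, 4]. The same singularity occurs for $R+\alpha R^n$ with $n>2$ [5, 6], and the reconstruction in [5] associates faster singularities with oscillating stretched exponentials. The boundary between finite-time and infinite-time blow-up was studied for a prescribed dark energy density in [7]. A global comparison of the frames for the isotropic quadratic model is given in [8].

Less is known without symmetry. The singularity theorems of [9] relate the frames when the conformal field is bounded. The nonlinear future stability theorems known to us require a potential that is exactly exponential [10, 11, 12], or that approaches a positive value along the solution [13, 14]. They cover the EF of a pure power $R^n$, but not of $R+\alpha R^n$ with $n>2$. General decaying potentials were treated by Rendall [15] for homogeneous spacetimes, with the inhomogeneous case left as a next step.

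The question we answer is: for which $f$ does the conformal transformation remove a singularity of a solution? To make it precise, consider a globally hyperbolic solution with compact Cauchy surfaces. We say that it has a **removable singularity** if:

- **(J)** along every future-inextendible timelike curve, $R\to+\infty$ in finite JF proper time;
- **(E)** the EF is future causally geodesically complete, and all scalar contractions of products of its Riemann tensor tend to zero along these curves.

For logarithmico-exponential $f$, defined in Section 2.2, we prove that such a solution exists if and only if
$$\lim_{R\to\infty}\frac{f(R)}{R^2}=+\infty\qquad\text{and}\qquad\int^\infty\frac{\ln f(R)}{R^{3/2}}\,dR<\infty. \tag{1.1}$$
The proof of necessity assumes neither symmetry nor smallness. Sufficiency follows from a nonlinear stability theorem for the corresponding class of potentials.

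Section 2 gives the field equations and the conditions on $f$. In Section 3 we construct solutions without symmetry. In Section 4 we compare the frames, prove the criterion (1.1), and apply our results to the models and the conjecture of [1]. Section 5 contains our conclusions.

## 2 Field Equations And Conformal Frames

Here we recall the equations of the theory and translate the growth of $f$ into properties of the EF potential.

### 2.1 The Einstein Frame Equations

Define
$$U=Rf'-f,\qquad V=\frac{U}{2\phi^2}.$$
The vacuum equations $f'R_{\mu\nu}-\frac12fg_{\mu\nu}+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)f'=0$ become
$$\tilde R_{\mu\nu}=\partial_\mu\chi\,\partial_\nu\chi+V\tilde g_{\mu\nu}. \tag{2.1}$$
Where $f''>0$, the potential is a smooth function of $\chi$ and
$$\tilde\Box\chi=V_\chi. \tag{2.2}$$
Conversely, a solution of (2.1) and (2.2) gives a JF solution $g=\tilde g/\phi$, whose Ricci scalar is determined by $f'(R)=\phi$ [2].

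### 2.2 Conditions On The Growth Of $f(R)$

**Condition A.** For large $R$, $f$ is smooth and $f''>0$, and $f'\to\infty$ as $R\to\infty$.

Since $U'=Rf''$, both $f$ and $U$ are then positive for large $R$. The logarithmic slope of the potential is
$$\lambda\equiv-\frac{V_\chi}{V}=\sqrt{\tfrac23}\;w,\qquad w=\frac{Rf'-2f}{Rf'-f}=1-\frac fU<1, \tag{2.3}$$
and the definitions give the identity
$$R=2(2-w)\,V\phi. \tag{2.4}$$
The automatic bound $\lambda<\sqrt{2/3}$ will force the EF expansion to accelerate.

**Condition B.** Condition A holds, and $f''>0$ and $Rf'>2f>0$ on some interval $[R_0,\infty)$ with $R_0>0$. Moreover, there are a constant $C_0$ and a positive $C^1$ function $\ell(\chi)$ such that
$$\ell\le\lambda\le C_0\ell,\qquad \ell_\chi\to0\quad\text{as }\chi\to\infty .$$

If $w$ is bounded away from zero we may take $\ell$ constant, and $w$ need not converge.

Two integrals will measure the lifetime of the JF:
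$$I=\int^\infty\frac{d\chi}{\lambda\sqrt R},\qquad J=\int^\infty\frac{d\chi}{\sqrt R}. \tag{2.5}$$

We now relate these notions to (1.1), assuming Condition A. For large arguments, $U(\phi)=\sup_R(\phi R-f)$ and $f(R)=\sup_\phi(\phi R-U)$. A bound $f\ge MR^2-C$ is therefore equivalent to a bound $U\le\phi^2/4M+C$. As $M$ is arbitrary, $V\to0$ if and only if $f/R^2\to\infty$.

Next, insert $R^{-1/2}=\frac12\int_R^\infty S^{-3/2}dS$ in $J$ and exchange the integrations. This shows that $J$ converges together with $\int^\infty R^{-3/2}\ln f'\,dR$. Convexity gives $f(R)/R\le f'(R)\le f(2R)/R$ for large $R$, so $\ln f'$ can be replaced by $\ln f$.

Finally, call a smooth $f$ *logarithmico-exponential* if, for large $R$, it is obtained from $R$ and real constants by finitely many arithmetic operations, exponentials and logarithms. This class is closed under differentiation. By Hardy's theorem [16], each member is eventually monotone, and is eventually positive, negative or zero.

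Suppose that such an $f$ obeys Condition A and has $V\to0$. Then $\lambda$, $\lambda_\chi$ and $\chi^2\lambda$ belong to the class as functions of $R$, so they have limits, possibly infinite. Since $\int^\infty\lambda\,d\chi=\infty$, we must have $\lambda>0$ eventually and $\chi^2\lambda\to\infty$. Since $\lambda$ is bounded, $\lambda_\chi\to0$. Thus Condition B holds with $\ell=\lambda$.

If the limit of $\lambda$ is positive, $I$ and $J$ converge together. If it is zero, then $\ln V=o(\chi)$ and (2.4) gives $R\ge\sqrt\phi$ eventually. Since also $1/\lambda\le\chi^2$ eventually, both integrals converge. We have proved:

> **Result 1.** Under Condition A, (1.1) is equivalent to "$V\to0$ and $J<\infty$". If in addition $f$ is logarithmico-exponential and $V\to0$, then Condition B holds, and $I<\infty$ if and only if $J<\infty$.

## 3 The Conformal Field As A Time Coordinate

In this section we assume Condition B and work in the EF. We slice spacetime by the level sets of $\chi$. The potential then enters only through known functions of time, which is why its precise form does not matter.

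The tools have precedents. The scalar field defines the slicing in [14, 17]. Symmetric hyperbolic equations for a transported frame appear in [18]. Interpolation between a growing high norm and a controlled low norm is used for big bang singularities in [19]. Localization to a ball follows [11, 13].

### 3.1 The Homogeneous Solutions

Take $\tilde g=-H^{-2}d\tau^2+e^{2\tau}d\mathbf y^2$ and $\chi=\bar\chi(\tau)$. With $x=\dot{\bar\chi}$ and $\epsilon=x^2/2$, equations (2.1) and (2.2) reduce to
$$H^2=\frac{V}{3-\epsilon},\qquad \dot H=-\epsilon H,\qquad \dot x=(3-\epsilon)(\lambda-x). \tag{3.1}$$
Fix any solution with $H>0$, $\bar\chi(0)\ge\chi(R_0)$ and $0<x(0)<\sqrt6$. These are all the expanding solutions that move outwards in this range of $\chi$.

The last equation drives $x$ towards $\lambda$. Hence $x\le\max\{x(0),\sqrt{2/3}\}$, so that $3-\epsilon\ge c>0$. Also, $x$ is bounded away from zero on bounded intervals of $\chi$. The solution therefore exists for all $\tau\ge0$, and $\bar\chi\to\infty$.

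Now consider $x_\chi=(3-\epsilon)(\lambda/x-1)$. It is at least $c$ when $x\le\ell/2$, at most $-c/2$ when $x\ge2C_0\ell$, and at most $-c/6$ when $x\ge1$. Because $\ell_\chi\to0$, we eventually have $\ell/2\le x\le\min\{1,2C_0\ell\}$. It follows that $d\ln\ell/d\tau=x\ell_\chi/\ell\to0$. Altogether,
$$x\asymp\lambda,\qquad \epsilon\le\tfrac12\ \text{ for large }\tau,\qquad \frac{x(\tau_1)}{x(\tau)}\le Ce^{(\tau-\tau_1)/2}\ \text{ for }0\le\tau_1\le\tau. \tag{3.2}$$
In particular, the function
$$\rho\equiv(3-\epsilon)\frac{\lambda}{x}=3-\epsilon+\frac{\dot x}{x}$$
is bounded. If $\lambda$ has a limit, (3.1) shows that $x$ has the same limit.

### 3.2 The Equations Without Symmetry

We treat two cases together.

- In the *closed case*, $\Sigma_\tau=\Sigma$ is any closed orientable 3-manifold. It is parallelizable, and we fix a global frame $E_A$, $A=1,2,3$.
- In the *local case*, $\Sigma_\tau=\{|\mathbf y|\le1+e^{-\tau/2}\}\subset\mathbb R^3$ and $E_A=\partial/\partial y^A$.

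From now on $H$, $x$, $\epsilon$ and $\rho$ are the functions of $\tau$ found above. In a solution where $\nabla\chi$ is timelike, define $\tau$ by $\chi=\bar\chi(\tau)$ and write
$$\tilde g=-N^2d\tau^2+h .$$
Let $e_0=N^{-1}\partial_\tau$, and let $e_i=e_i^AE_A$ be a Fermi-transported orthonormal frame of $h$. With $D$ the connection of $h$, we have
$$\tilde\nabla_{e_0}e_0=a_ie_i,\qquad\tilde\nabla_{e_0}e_i=a_ie_0,\qquad\tilde\nabla_{e_i}e_0=K_{ij}e_j,\qquad D_{e_i}e_j=\gamma_{ijl}e_l .$$
Put $\theta=K_{ii}$ and $\Pi=e_0\chi=x/N$. Then $a_i=-e_i\ln\Pi$ and $[e_0,e_i]=a_ie_0-K_{ij}e_j$.

Denote the Ricci tensor of $h$ by $\mathcal R_{ij}$. Since $e_i\chi=0$, the constraints are
$$D_jK_{ij}=e_i\theta,\qquad\mathcal R+\theta^2-K_{ij}K_{ij}=\Pi^2+2V. \tag{3.3}$$
The evolution equations are
$$\begin{aligned}
e_0e_i^A&=-K_{ij}e_j^A,\\
e_0\ln\Pi&=-\theta-V_\chi/\Pi,\\
e_0K_{ij}&=-\theta K_{ij}+V\delta_{ij}-\mathcal R_{ij}+D_ia_j+a_ia_j,\\
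e_0\gamma_{ijl}&=D_jK_{li}-D_lK_{ji}-K_{im}\gamma_{mjl}+a_jK_{il}-a_lK_{ij}.
\end{aligned} \tag{3.4}$$
In order, these are the commutator, equation (2.2), the spatial part of (2.1), and the Codazzi identity for $\tilde g(\tilde R(e_0,e_i)e_j,e_l)$.

Apply $e_j$ to the second equation and use the commutator. Separately, take the trace of the fourth. With the first constraint, we obtain
$$\begin{aligned}
e_0a_j&=D_iK_{ij}+(\theta+2V_\chi/\Pi)\,a_j-K_{ji}a_i,\\
e_0\gamma_{iji}&=\theta a_j-K_{ji}a_i-K_{im}\gamma_{mji}.
\end{aligned} \tag{3.5}$$
Up to terms quadratic in $\gamma$, we have $\mathcal R_{ij}=e_l\gamma_{ijl}-e_i\gamma_{ljl}$. The derivative terms in $e_0K_{ij}$ are therefore $e_{(i}\xi_{j)}-e_l\gamma_{(ij)l}$, where
$$\xi_j=a_j+\gamma_{iji}.$$
We use $\xi$ as an unknown in place of $a$.

Let a hat denote division by $H$, and set
$$\nu=\ln(NH),\qquad P_{ij}=\hat K_{ij}-\delta_{ij},\qquad u=(\hat e_i^A,\ \nu,\ P_{ij},\ \hat\gamma_{ijl},\ \hat\xi_j).$$
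Then $\partial_\tau=e^\nu H^{-1}e_0$, $V/H^2=3-\epsilon$ and $V_\chi/(H\Pi)=-\rho e^\nu$. For example, the second equation of (3.4) becomes
$$\partial_\tau\nu=\rho-3+e^\nu(3+P_{ii})-\rho e^{2\nu}.$$
With the abbreviation $Z=P_{ii}+\epsilon\nu$, the full system is
$$\begin{aligned}
\partial_\tau\hat e_i^A&=-(1-\epsilon)\hat e_i^A+Q,\\
\partial_\tau\nu&=-(3-\epsilon+2\dot x/x)\,\nu+Z+Q,\\
\partial_\tau P_{ij}&=e^\nu\big(\hat e_{(i}\hat\xi_{j)}-\hat e_l\hat\gamma_{(ij)l}\big)-(3-\epsilon)P_{ij}-Z\delta_{ij}+Q,\\
\partial_\tau\hat\gamma_{ijl}&=e^\nu\big(\hat e_jP_{li}-\hat e_lP_{ji}\big)-(1-\epsilon)\hat\gamma_{ijl}+\hat a_j\delta_{il}-\hat a_l\delta_{ij}+Q,\\
\partial_\tau\hat\xi_j&=e^\nu\hat e_iP_{ij}-(1-\epsilon)\hat\xi_j+(5-2\rho)\hat a_j+Q .
\end{aligned} \tag{3.6}$$
Each $Q$ is a smooth function of $u$ that contains no derivatives and vanishes to second order at $u=0$. It depends on $\tau$ only through the bounded coefficients $\epsilon$ and $\rho$. The connection terms in $DK$ belong to $Q$ because $D\delta_{ij}=0$.

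We write (3.6) as
$$\partial_\tau u=\mathcal B^A(u)E_Au+\mathsf L(\tau)u+Q(\tau,u),\qquad\mathcal B^A=e^\nu\hat e_l^AB^l, \tag{3.7}$$
with constant matrices $B^l$. This system has three properties.

First, it is symmetric hyperbolic. Use the norm $|u|^2=|\hat e|^2+\nu^2+|P|^2+\frac12|\hat\gamma|^2+|\hat\xi|^2$. Since $P_{ij}=P_{ji}$ and $\hat\gamma_{ijl}=-\hat\gamma_{ilj}$, any two values $u$ and $u^*$ satisfy
$$\langle u^*,B^lu\rangle=P^*_{lj}\hat\xi_j+\hat\xi^*_jP_{lj}-P^*_{ij}\hat\gamma_{ijl}-\hat\gamma^*_{ijl}P_{ij},$$
which is symmetric in $u$ and $u^*$.

Second, $\mathcal B^A(0)=0$. The linearization at $u=0$ is thus the ordinary differential equation $\dot u=\mathsf Lu$.

Third, this linear equation is exponentially stable. Using $\dot\epsilon=2\epsilon\dot x/x$ and $\hat a_j=\hat\xi_j-\hat\gamma_{iji}$, it gives
$$\dot Z=-2(3-\epsilon)Z,\qquad\dot{\hat a}_j=-(4-3\epsilon+2\dot x/x)\,\hat a_j .$$
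By (3.2), $Z$ and $\hat a$ decay with exponents at least $5$ and $3/2$. They are the only sources in the linear equations for $\hat e$, $\nu$, $P$ and $\hat\gamma$, whose own exponents are at least $1/2$, $3/2$, $5/2$ and $1/2$. The propagator $\mathsf S$ of $\dot u=\mathsf Lu$ therefore obeys
$$|\mathsf S(\tau,\tau_1)|\le Ce^{-(\tau-\tau_1)/2},\qquad0\le\tau_1\le\tau. \tag{3.8}$$

### 3.3 Global Existence And Decay

Let $\|u\|_k^2$ be the sum of the squared $L^2(\Sigma_\tau)$ norms of all derivatives $E_{A_1}\cdots E_{A_p}u$ with $p\le k$, taken with a fixed volume form. Put $\Lambda=\sup_\tau|\mathsf L(\tau)|$ and fix an integer $k_0\ge12\Lambda+18$.

Take smooth data obeying (3.3), with $\delta=\|u(0)\|_{k_0}$ small. Suppose that the solution exists on $[0,T)$ and satisfies
$$\|u\|_{C^1}\le\sqrt\delta\,e^{-\tau/4}. \tag{3.9}$$
This holds for a short time, by local existence and the Sobolev inequality. We shall improve it with constants independent of $T$ and $\delta$.

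At a fixed spatial point, (3.7) gives $|\partial_\tau u-\mathsf Lu|\le C\|u\|_{C^1}|u|$. By (3.8) and Duhamel's formula,
$$e^{\tau/2}|u(\tau)|\le C\delta+C\sqrt\delta\int_0^\tau e^{-\tau_1/4}\,e^{\tau_1/2}|u(\tau_1)|\,d\tau_1 .$$
Gronwall's inequality yields
$$|u|\le C\delta\,e^{-\tau/2}. \tag{3.10}$$

Next, differentiate (3.7) up to $k\ge3$ times and integrate by parts. We use the Moser inequalities [20], which here read
$$\big\|[E_{A_1}\cdots E_{A_p},\mathcal B^AE_A]u\big\|_0+\|Q\|_k\le C_k\|u\|_{C^1}\|u\|_k,\qquad p\le k .$$
In the local case their constants are uniform, because the radii lie between 1 and 2. In that case each derivative $v$ of $u$ also contributes the boundary integrand
$$\langle v,\mathcal B^An_Av\rangle-\tfrac12e^{-\tau/2}|v|^2,$$
where $n_A$ is the outward unit normal. It is nonpositive by (3.10). Since $\mathsf L$ commutes with spatial derivatives, we obtain
$$\frac d{d\tau}\|u\|_k^2\le2\big(\Lambda+C_k\|u\|_{C^1}\big)\|u\|_k^2. \tag{3.11}$$

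The essential point is that $\Lambda$ does not depend on $k$. For small $\delta$, (3.11) gives $\|u\|_{k_0}\le\delta e^{(\Lambda+1)\tau}$. Interpolating with (3.10), and using our choice of $k_0$, we find
$$\|u\|_{C^1}\le C\|u\|_3\le C\|u\|_0^{1-3/k_0}\|u\|_{k_0}^{3/k_0}\le C\delta\,e^{-\tau/4}. \tag{3.12}$$
For small $\delta$ this strictly improves (3.9).

It remains to continue the solution past a finite $T$. By (3.11), all spatial derivatives of $u$ stay bounded, and by (3.7) so do the time derivatives. Hence $u$ extends smoothly to $\tau=T$. The frame remains invertible because it solves the linear first equation of (3.4), and $\Pi=xHe^{-\nu}$ remains positive. We thus have smooth data on $\Sigma_T$ obeying the constraints.

The local existence theorem for the Einstein–scalar equations [21] provides a development of these data for a short time. In the local case, one extends the data smoothly past the boundary and solves in wave gauge. The Einstein equations then hold in the domain of dependence of $\Sigma_T$. This domain contains the next slices $\Sigma_\tau$, because the coordinate speed of light is at most $e^\nu|\hat e|\le C\delta e^{-\tau/2}$, which is less than the speed of the boundary.

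Since $\Pi>0$, our gauge can be imposed on the new piece. The two pieces solve (3.7) with the same data at $T$, so they join smoothly. The continuity argument now gives:

> **Result 2.** Assume Condition B, and fix a homogeneous solution as in Section 3.1. In both the closed and the local case there is $\delta_0>0$ with the following property. Smooth data that obey (3.3) and have $\chi=\bar\chi(0)$, $\Pi>0$ and $\|u(0)\|_{k_0}<\delta_0$ generate a solution for all $\tau\ge0$. This solution satisfies (3.10) and (3.12).

Such data exist on every $\Sigma$. Take any metric $h_0$ and any transverse traceless tensor $\sigma$ of $h_0$, possibly zero, and set
$$h=r_0^2h_0,\qquad K=H(0)\,h+\sigma,\qquad\Pi^2=x(0)^2H(0)^2+\mathcal R-|\sigma|_h^2 . \tag{3.13}$$
The constraints hold exactly, and $\|u(0)\|_{k_0}=O(1/r_0)$ as the constant $r_0$ tends to infinity.

Nearby data need not have constant $\chi$. By Cauchy stability, that is, continuous dependence on the data in compact regions [21], their developments contain a level set of $\chi$ on which $\|u\|_{k_0}<\delta_0$. Result 2 therefore applies to a nonempty set of solutions of the constraints that is open in the $C^\infty$ topology.

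## 4 Singularities In The Two Frames

We first find what prevents a singularity from being removed. We then compare the two frames of the solutions just constructed.

### 4.1 The Einstein Frame Ricci Tensor

Assume Condition A and put $X=\tilde g^{\mu\nu}\partial_\mu\chi\,\partial_\nu\chi$. Equation (2.1) gives
$$\tilde R=X+4V,\qquad\tilde R_{\mu\nu}\tilde R^{\mu\nu}=(X+V)^2+3V^2. \tag{4.1}$$
Hence the EF invariants can tend to zero as $R\to\infty$ only if $V\to0$.

Next, consider a causal EF geodesic with affine parameter $s$ and tangent $p$. If it is null, $\widetilde{\mathrm{Ric}}(p,p)=\chi_s^2$. If $p$ is a unit timelike vector and $e$ is a parallel unit spacelike vector, then $\widetilde{\mathrm{Ric}}(p,p)+\widetilde{\mathrm{Ric}}(e,e)\ge\chi_s^2$.

If $R$ is unbounded above on a finite interval of $s$, so is $\chi$. The Cauchy–Schwarz inequality then gives $\int\chi_s^2\,ds=\infty$, and the EF curvature is unbounded in a parallel frame. A singularity with $R\to+\infty$ can thus never become a regular point of the EF. It can only be sent to infinity, as (E) requires.

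Finally, consider the setting of [1], a static and spherically symmetric region without horizons. Write
$$\tilde g=-F\,dt^2+F^{-1}ds^2+\tilde r^2d\Omega^2,\qquad F>0 .$$
Suppose that $\tilde r\to\infty$ at the outer end and that $R\to+\infty$ at the inner end $s\downarrow s_0$. Two components of (2.1) are
$$2\tilde r_{ss}=-\tilde r\chi_s^2,\qquad(\tilde r^2F_s)_s=-2\tilde r^2V. \tag{4.2}$$
The function $\tilde r$ is positive, concave and somewhere increasing. So $s_0$ is finite and $\tilde r$ is bounded near it.

Near $s_0$ we have $V>0$, so $\tilde r^2F_s$ decreases with $s$. There are two possibilities there. Either $F_s\le0$, in which case $F\ge c$, or $\tilde r^2F_s\ge c$, in which case $F\ge c(s-s_0)$. In both cases the proper distance $\int ds/\sqrt F$ to the inner end is finite. As $\chi$ diverges over that distance, $X=F\chi_s^2$ is unbounded, and so is $\tilde R\ge X$.

> **Result 3.** Assume Condition A.
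> 1. If $\tilde R_{\mu\nu}\tilde R^{\mu\nu}\to0$ along a curve on which $R\to+\infty$, then $V\to0$.
> 2. If $R$ is unbounded above on a causal EF geodesic of finite affine length, the EF curvature is unbounded in a parallel frame.
> 3. In the static setting above, $\tilde R$ is unbounded at the inner end.

In particular, no choice of $g_{tt}<0$ turns the profiles of [1] into a vacuum solution with bounded $\tilde R$, for any $f$ obeying Condition A with $f'>0$ on $[0,\infty)$.

### 4.2 An Upper Limit On The Growth Of $f(R)$

Assume Condition A, with $Rf'\ge2f$ for large $R$, so that $0\le w<1$ there. Consider any solution with a compact Cauchy surface $\Sigma$ that satisfies (J) and has a future timelike complete EF. We show that $J<\infty$. The argument is a weighted Raychaudhuri estimate, in the spirit of [22, 23].

Choose points whose EF distance from $\Sigma$ tends to infinity. Each is joined to $\Sigma$ by a maximizing normal geodesic [24]. By compactness, a subsequence of their initial points converges. The normal geodesic $\Gamma$ from the limit point is complete, and all its segments maximize the distance from $\Sigma$, so it has no focal points. The expansion $\Theta$ of the normal congruence is therefore finite along $\Gamma$. By (2.1), it obeys
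$$\Theta_{\tilde t}\le-\tfrac13\Theta^2-\chi_{\tilde t}^2+V. \tag{4.3}$$

We work at times late enough that $0\le w<1$ on $\Gamma$, and introduce the weight
$$W=\frac1{V\sqrt\phi},\qquad\left|\frac{W_\chi}{W}\right|=\sqrt{\tfrac23}\,\left|w-\tfrac12\right|\le\frac1{\sqrt6}.$$
Since $|\Theta\chi_{\tilde t}|/\sqrt6\le\Theta^2/3+\chi_{\tilde t}^2/8$, inequality (4.3) gives
$$(W\Theta)_{\tilde t}\le-\tfrac78W\chi_{\tilde t}^2+\phi^{-1/2}. \tag{4.4}$$
The integral of the last term is the JF length of $\Gamma$, which is finite by (J).

Suppose that $W\Theta\le-1$ from some time on. By (2.4), $\Theta^2\ge V^2\phi\ge RV/4$, which eventually exceeds $6V$. Then $\Theta<0$ and $\Theta_{\tilde t}\le-\Theta^2/6$, so $\Theta$ diverges in finite time. This is impossible.

Hence $W\Theta>-1$ at arbitrarily late times. Integrating (4.4) up to those times gives $\int^\infty W\chi_{\tilde t}^2\,d\tilde t<\infty$. By (2.4) we also have $R^{-1/2}\le(V\phi)^{-1/2}=W^{1/2}\phi^{-1/4}$. Therefore
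$$\int^\infty\frac{|\chi_{\tilde t}|}{\sqrt R}\,d\tilde t\le\left(\int^\infty W\chi_{\tilde t}^2\,d\tilde t\right)^{1/2}\left(\int^\infty\phi^{-1/2}\,d\tilde t\right)^{1/2}<\infty .$$
Since $\chi\to\infty$ on $\Gamma$, the left side bounds the tail of $J$.

> **Result 4.** Assume Condition A and $Rf'\ge2f$ for large $R$. If a solution with a compact Cauchy surface satisfies (J) and has a future timelike complete EF, then $J<\infty$.

### 4.3 The Two Frames Of The Solutions Without Symmetry

We return to the solutions of Result 2. In the local case we consider only causal curves that start in $|\mathbf y|\le\frac12$. They travel a coordinate distance at most $C\delta$, so they stay in $|\mathbf y|<1$. In both cases $\tau\to\infty$ on every future-inextendible causal curve considered, and hence $R\to\infty$.

**Curvature.** The Gauss and Codazzi equations express the frame components $\tilde R_{ijlm}$ and $\tilde R_{0ijl}$ through $e\gamma$, $\gamma\gamma$, $KK$ and $DK$. By (3.12), all of these are $O(H^2)$. The components $\tilde R_{0i0j}$ then follow from $\tilde R_{ij}=V\delta_{ij}$. Since $H^2\asymp V$, we have
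$$|\tilde R_{\alpha\beta\mu\nu}|\le CV \tag{4.5}$$
in our orthonormal frame.

**EF geodesics.** For a causal geodesic with tangent $p^0(e_0+v_ie_i)$, the geodesic equation gives
$$\frac{d\ln p^0}{d\tau}=-NK_{ij}v_iv_j-Na_iv_i=-|v|^2+O(e^{-\tau/2}). \tag{4.6}$$
Thus $p^0$ is bounded. The affine length is $\int N\,d\tau/p^0\ge c\int d\tau/H$, which is infinite because $H$ decreases. The EF is future causally complete. In the closed case our solution is therefore the whole future of the maximal development.

**JF geodesics.** The JF lapse is $N_J=N/\sqrt\phi$. By (2.4) and (3.1),
$$N_J=e^\nu\sqrt{\frac{2(3-\epsilon)(2-w)}{R}}\asymp R^{-1/2}. \tag{4.7}$$
The conformal transformation leaves $Na_i$ unchanged and subtracts $(x/\sqrt6)\,\delta_{ij}$ from $NK_{ij}$. For a unit timelike JF geodesic, (4.6) is thus replaced by
$$\frac{d\ln p^0}{d\tau}=-\Big(1-\frac x{\sqrt6}\Big)\Big(1-\frac1{(p^0)^2}\Big)+O(e^{-\tau/2}).$$
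As $\sup x<\sqrt6$, this implies $p^0\to1$. Using $x\asymp\lambda$, the proper time of the geodesic is comparable to
$$\int^\infty\frac{d\tau}{\sqrt R}=\int^\infty\frac{d\chi}{x\sqrt R}\asymp I .$$
Every other timelike curve has proper time at most $\int N_J\,d\tau$, which obeys the same upper bound.

On a null geodesic, (4.6) gives $p^0\asymp e^{-\tau}$ in the EF. The JF affine parameter is then comparable to $\int e^\tau d\tau/(H\phi)$. The logarithmic derivative of the integrand is $1+x^2/2-\sqrt{2/3}\,x>0$, so this integral diverges.

> **Result 5.** Along the causal curves just described, the solutions of Result 2 have $R\to\infty$. Their EF is future causally complete and obeys (4.5). If $I<\infty$, every timelike curve has finite JF proper time to the future. If $I=\infty$, the JF is future causally complete too.

We also obtain the rate of divergence. Suppose $w\to w_\infty>0$. Then $\epsilon\to w_\infty^2/3$ and $d\ln f'/d\tau\to2w_\infty/3$. Along any timelike JF geodesic with proper time $t$, equation (4.7) gives
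$$\frac{f''}{f'\sqrt R}\frac{dR}{dt}\longrightarrow\frac{2w_\infty}{\sqrt{6(9-w_\infty^2)(2-w_\infty)}}. \tag{4.8}$$

### 4.4 The Criterion

We can now assemble the main result.

> **Theorem.** For a logarithmico-exponential $f$, the following statements are equivalent.
> 1. $f$ satisfies (1.1).
> 2. Some solution has a removable singularity.
> 3. On every closed orientable 3-manifold, a nonempty $C^\infty$-open set of solutions of the constraints develops a removable singularity.

*Proof.* Assume 1. Then $f'$ is unbounded above and eventually monotone, so Condition A holds. Result 1 gives Condition B, $V\to0$ and $I<\infty$. Results 2 and 5, applied to a neighbourhood of the data (3.13), give 3. Clearly 3 implies 2.

Assume 2. A complete timelike EF geodesic has finite JF length $\int d\tilde t/\sqrt{f'}$, so $f'$ is unbounded as $R\to\infty$. Condition A follows again. Result 3 gives $V\to0$, and Result 1 then gives $Rf'>2f$ for large $R$. Result 4 gives $J<\infty$, and Result 1 converts this into (1.1). ∎

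Both thresholds are finer than a power law. The function $R^2$ fails, while $R^2\ln\ln R$ passes. The function $\exp\big(\sqrt R/(\ln R)^p\big)$ passes exactly when $p>1$.

#### 4.4.1 The Exponential Model

For $f=R+ae^{bR}$ with $a,b>0$, the integral in (1.1) diverges. No solution has a removable singularity.

Here $w\to1$, so Results 2 and 5 still apply, now with $I=\infty$. Both frames of those solutions are future complete, and (4.8) gives
$$R\sim\frac{t^2}{48b^2}\qquad(t\to\infty).$$
The field has passed the barrier and $R$ grows without bound, yet no freely falling observer meets a singularity in finite time.

#### 4.4.2 The Starobinsky-like Model

For $f=R+\alpha R^n$ with $\alpha>0$, condition (1.1) holds exactly when $n>2$. In that case
$$Rf'-2f=\alpha(n-2)R^n-R,$$
so the top of the barrier is at $R_b=[\alpha(n-2)]^{-1/(n-1)}$. Result 2 applies with any $R_0>R_b$.

We have $w_\infty=(n-2)/(n-1)$. By (4.8), each timelike JF geodesic ends at a finite proper time $t_*$, with
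$$R\sim\frac{6n(n-1)(2n-1)(4n-5)}{(n-2)^2\,(t_*-t)^2}.$$
This is the coefficient of the exact isotropic $R^n$ solution [3, 4]. It now holds along every timelike geodesic of an open set of solutions without symmetry. Meanwhile, (4.5) shows that the whole EF Riemann tensor is $O(R^{2-n})$.

### 4.5 The Potential Barrier

The conjecture of [1] concerns isolated systems, so we now use asymptotically flat data. Let $f$ satisfy the conditions of the Theorem, with $f(0)=0$ and $f'(0)=1$. Assume that $V$ is smooth for all real $\chi$ and tends to infinity as $\chi\to-\infty$. Assume also that its only critical points are the minimum $V(0)=0$ and a maximum $V_b$ at some $\chi_b>0$.

An example is $f=R+\alpha_2R^2+\alpha R^4$ with positive coefficients, for which
$$V'=\frac{f''\,(R-2\alpha R^4)}{2f'^3}.$$
This is the $n=4$ model of [1], with an arbitrarily small quadratic term that makes $V(\chi)$ smooth at its minimum.

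**Asymptotically flat data.** Let $(\chi_1,\Pi_1,H_1)$ be flat homogeneous data with $H_1\ne0$. Choose a smooth function $0\le\zeta\le1$ equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. On Euclidean $\mathbb R^3$ set
$$\Pi=\Pi_1\,\zeta(r/r_0),\qquad\chi=\chi_1\,\zeta(r/2r_0),\qquad\mathcal E=\tfrac12\Pi^2+\tfrac12\chi_r^2+V .$$
The momentum density $\Pi\chi_r$ vanishes everywhere.

Give $K$ the radial eigenvalue $(rq)_r$ and the double tangential eigenvalue $q(r)$. The momentum constraint then holds identically. The Hamiltonian constraint becomes $(r^3q^2)_r=r^2\mathcal E$, and is solved by
$$q=\operatorname{sgn}(H_1)\left(\frac1{r^3}\int_0^r\mathcal E(r_1)\,r_1^2\,dr_1\right)^{1/2}. \tag{4.9}$$
For $r\le r_0$ these are the given homogeneous data. For $r\ge4r_0$ we have $\chi=\Pi=0$ and $q^2=2M/r^3$ with $M$ constant. This is a Painlevé–Gullstrand slice of the Schwarzschild spacetime.

**Beyond the barrier.** Take homogeneous data as in Section 3.1, and rescale the coordinates by $\mathbf y=4\mathbf r/r_0$. On $|\mathbf y|\le2$, the only nonzero part of $u(0)$ is $\hat e_i^A=4\delta_i^A/(r_0H_1)$. For large $r_0$, the local case of Results 2 and 5 applies to these data and to all their small perturbations.

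**Below the barrier.** Consider a contracting flat homogeneous solution with scale factor $\tilde a$ and Hubble rate $-\mathcal H<0$. It obeys
$$3\mathcal H^2=\mathcal E,\qquad\Pi_{\tilde t}=3\mathcal H\Pi-V_\chi,\qquad\mathcal H_{\tilde t}=\tfrac12\Pi^2=3\mathcal H^2-V .$$
Start at $\tilde t=0$ with $\chi=0$ and $\Pi=\sqrt{2V_b}$.

For $\tilde t>0$ we have $\mathcal E>V_b$, so $\Pi$ cannot vanish and $\chi$ increases. Since $\mathcal H_{\tilde t}\ge3\mathcal H^2-V_b$, the rate $\mathcal H$ diverges in finite time. The bound $d\ln\mathcal H/d\chi=\Pi/2\mathcal H\le\sqrt6/2$ then forces $\chi\to\infty$.

Hence $R\to+\infty$ and $\tilde R=4V-\Pi^2\to-\infty$. The JF time is finite as well, because $\phi\ge1$. Also $d\ln\mathcal H/d\ln\tilde a\to-3$, so the remaining conformal time $\int|d\tilde a|/(\tilde a^2\mathcal H)$ is finite.

Towards the past, $\mathcal E$ decreases below $V_b$, and the orbit is confined to a compact subset of the well. The energy is constant only on orbits with $\Pi\equiv0$, and the only such orbit in the well is the minimum. By LaSalle's invariance principle, $(\chi,\Pi)\to(0,0)$ as $\tilde t\to-\infty$.

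Now take $(\chi_1,\Pi_1,H_1)$ from this solution at a very early time, and apply (4.9). For large $r_0$, the domain of dependence of the ball $r\le r_0$ contains the central worldline all the way to the singularity. On the initial slice,
$$|\chi|\le|\chi_1|,\qquad\mathcal E\le3H_1^2+C\chi_1^2/r_0^2,$$
and both bounds can be made arbitrarily small.

> **Result 6.** For the models of this subsection:
> 1. A nonempty open set of asymptotically flat data on $\mathbb R^3$ has an open region from which all future timelike curves satisfy (J) and all EF causal geodesics are complete, with EF curvature tending to zero.
> 2. For every $\eta>0$ there are smooth asymptotically flat data on $\mathbb R^3$, with $|\chi|<\eta$ and $\mathcal E<\eta V_b$ everywhere, for which $R\to+\infty$ in finite JF proper time along a timelike geodesic.

The first statement realizes the runaway anticipated in [1]. The second disproves the protective half of the conjecture, when the energy of the field is understood as its initial energy density. Gravitational contraction supplies the missing energy. We do not claim that these data have small total mass or that they are free of trapped surfaces. Growth of $R$ during collapse was seen numerically for the quadratic model in [25].

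## 5 Conclusions

We have classified the logarithmico-exponential $f(R)$ theories in which a spatially closed vacuum solution can end in a singularity of the JF Ricci scalar while its EF is complete and has decaying curvature. The answer is (1.1). If $f$ grows no faster than $R^2$, the singularity cannot be removed in this sense. If $f$ grows so fast that the integral diverges, a complete EF always contains a timelike curve along which $R$ does not diverge in finite JF time. Between these limits the effect occurs on every closed orientable spatial topology and survives all small perturbations of the data.

The field equations also change the picture proposed in [1]. A static central singularity remains singular in the EF, the exponential model has no removable singularity, and a low initial energy density does not keep the conformal field inside its well.

These statements compare two geometries, and they are compatible with the running-units interpretation of [26], in which an EF observer's clock records JF proper time. We have not treated matter sources or the past of the solutions of Section 3. The collapse of a star with a given equation of state remains open.
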